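\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\nn}{\langle n\rangle}
\allowdisplaybreaks

\title{Blowup Equations and Affine Laumon Space:\\ Mass Truncation and the Matsuo Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove blowup equations for the $K$-theoretic Nekrasov partition function of ${\rm U}(N)$ gauge theory with $2N$ flavors and an orbifold surface defect, that is, for the affine Laumon partition function. They hold for every $N$ and every parabolic type. Their four-dimensional limit is the blowup formula with a surface defect conjectured by Nekrasov, of which only the case $N=2$ seems to have been proved before. The proof uses the mass truncation of Awata et al. When half of the masses are tuned, the defect becomes the insertion of a symmetric polynomial into a Jackson sum, and this polynomial is the same on $\bbC^2$ and on its blowup. We show that any symmetric polynomial of degree at most $N$ in each variable can be inserted in the blowup equation. The general case follows because both sides are polynomials in the masses.
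\end{abstract}

\section{Introduction}

The blowup equations are bilinear relations that compare instanton counting on $\bbC^2$ with instanton counting on its blowup at the origin. For the $K$-theoretic partition function $\ZZ$ of ${\rm U}(N)$ gauge theory, the simplest one has the form
\begin{equation}\label{intro:NY}
\ZZ(u;q_1,q_2|\Lambda)=\sum_{n}\Lambda^{\nn}C^{\rm bulk}_n\,
\ZZ(uq_1^n;q_1,q_2/q_1|\Lambda)\,\ZZ(uq_2^n;q_1/q_2,q_2|\Lambda).
\end{equation}
Here $u=(u_1,\dots,u_N)$ are the Coulomb parameters, $n$ runs over the root lattice, $\nn=\frac12\sum n_\alpha^2$, and $C_n^{\rm bulk}$ is an explicit finite product. The two factors come from the two torus fixed points of the blowup. Nakajima and Yoshioka proved such equations for the pure theory in \cite{NY1,NY2}. They later gave a second proof by wall-crossing, which also allows insertions of characteristic classes \cite{NYII,NYIII}.

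A surface defect along the line $z_2=0$ is introduced by replacing framed sheaves with parabolic sheaves. The moduli spaces are then the affine Laumon spaces \cite{FFNR,AT,KT}. Their partition function $\Psi$ depends on several expansion parameters $x_\ell$, whose product is $\Lambda$. The strict transform of the line passes through only one of the two fixed points. Accordingly, Nekrasov \cite{Nek} conjectured, in the four-dimensional theory with fundamental matter, that \eqref{intro:NY} remains true when $\ZZ$ is replaced by $\Psi$ on the left and in one of the two factors on the right. In \cite{Nek,JN} the case $N=2$ of this formula is used to explain the expression of Gamayun, Iorgov and Lisovyy \cite{GIL} for the Painlev\'e VI tau function.

Bershtein, Feigin and Trufanov \cite{BFT} proved the four-dimensional formula for $N=2$, in the language of conformal blocks, by means of the coset construction for $\widehat{\mathfrak{sl}}_2$. In higher rank there is a related statement about vertex algebras \cite{ACF}. However, we know of no proof of the formula for $N\geq3$, nor of a five-dimensional version for any $N\geq2$. Recent work on the $K$-theoretic affine Laumon function concerns its difference equations \cite{AII,AIII,DFK} and its wall-crossing at fixed $(q_1,q_2)$ \cite{OS}.

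In this paper we prove the conjecture for all $N$, together with its five-dimensional lift. For the full defect the result is the following.

\begin{Theorem}[see Theorem \ref{main}]\label{intro:main}
Let $\Psi$ be the affine Laumon partition function of type $A_{N-1}^{(1)}$ with $2N$ flavors, and let $\Lambda=x_1\cdots x_N$. For $d=0,1$ we have
\begin{align*}
\Psi(u;q_1,q_2|x_1,\dots,q_2^dx_N)=\sum_{n}&\ \frac{C_n\,\Lambda^{\nn}\prod_{\ell}x_\ell^{n_1+\dots+n_\ell}}{\bigl(q_1^{\nn}u_1^{n_1}\cdots u_N^{n_N}\bigr)^{d}}\\
&\times\Psi\bigl(uq_1^n;q_1,q_2/q_1|x_1,\dots,(q_2/q_1)^dx_N\bigr)\,\ZZ(uq_2^n;q_1/q_2,q_2|\Lambda),
\end{align*}
where $C_n$ is the finite product \eqref{Cn}.
\end{Theorem}

The method comes from the paper \cite{AII} of Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada, where it serves to solve a non-stationary difference equation. They tune half of the masses so that the Young diagrams have a bounded number of rows. The coefficients of $\Psi$ then become Jackson integrals of the elements of the Matsuo basis \cite{Matsuo}, and an identity proved for tuned masses extends to all masses by polynomiality. The Jackson integral for general $N$ is given in \cite{AIII}. We apply this mass truncation to both sides of the blowup equation at once.

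\begin{Proposition}[see Proposition \ref{jackson}]
For tuned masses, the coefficients of a monomial in $x$ on the two sides of Theorem \ref{intro:main} are obtained from the two sides of \eqref{intro:NY} by inserting one and the same symmetric polynomial. This polynomial has degree at most $N-1+d$ in each variable.
\end{Proposition}

The defect has now disappeared, and it remains to find out which polynomials can be inserted in \eqref{intro:NY}. Symmetric polynomials of degree at most $N$ in each variable are spanned by products of $N$ factors $\prod_i(1-\zeta z_i)$. Such a factor is the truncated form of the $Q$-observable \cite{JLN}, which makes sense for arbitrary masses.

\begin{Theorem}[see Theorem \ref{Qthm}]
The equation \eqref{intro:NY} with $2N$ flavors remains true after the insertion of $N$ arbitrary $Q$-observables.
\end{Theorem}

We prove this by a combinatorial version of the wall-crossing of \cite{NYII,NYIII}, from which we also take the marked Young diagrams of Section \ref{sec:Q}. The view of an orbifold defect as an observable of the theory without defect is due to Nekrasov \cite{NekIV}. The observation that links these ingredients is that the degree of the Matsuo basis is just small enough to pass through all the walls. Adjoint matter and quiver gauge theories are not treated here.

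The paper is arranged as follows. Section \ref{sec:def} defines the partition functions and states the equations for an arbitrary parabolic type. In Section \ref{sec:Q} we prove the blowup equation with $Q$-observables. In Section \ref{sec:trunc} we carry out the mass truncation and complete the proof. Section \ref{sec:4d} gives the four-dimensional limit and a recursion for $\Psi$. Two elementary lemmas are proved in the appendices.

We fix the following notation. A \emph{character} is a finite sum $K=\sum_w k_w w$ of Laurent monomials $w$ in the parameters, with $k_w\in\bbZ$. We put
\begin{equation}
K^*=\sum_wk_ww^{-1},\qquad |K|=\sum_wk_w,\qquad \det K=\prod_ww^{k_w},\qquad \ee(K)=\prod_w(1-w)^{k_w}.
\end{equation}
The last product is defined if the trivial monomial has coefficient $k_1\geq0$, and it vanishes if $k_1>0$. A sum of distinct monomials is identified with a set. The rows of a Young diagram $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$ are numbered from $0$, and its boxes are the pairs $(i,j)$ with $0\leq j<\lambda_i$. Finally,
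\begin{equation}
P=(1-q_1)(1-q_2),\qquad P_+=(1-q_1)(1-q_2/q_1),\qquad P_-=(1-q_1/q_2)(1-q_2).
\end{equation}

\section{Affine Laumon partition function and blowup equations}\label{sec:def}

\subsection{Partition functions}

Let $q_1,q_2$ and $u_\alpha,m_\alpha,\widetilde m_\alpha$ $(1\leq\alpha\leq N)$ be independent variables. We put $W=\sum u_\alpha$, $M=\sum m_\alpha$ and $\tM=\sum\widetilde m_\alpha$. For an $N$-tuple $Y=(Y^1,\dots,Y^N)$ of Young diagrams, let
\begin{equation}
V_Y=\sum_\alpha\sum_{(i,j)\in Y^\alpha}u_\alpha q_1^iq_2^j,\qquad S_Y=W-PV_Y,\qquad T_Y=\frac{W^*W-S_Y^*S_Y}{P}.
\end{equation}
The tangent character $T_Y$ is a sum of $2N|Y|$ monomials, none of which equals $1$ \cite[Theorem~2.11]{NY1}. This is the only result that our proofs take from the literature. The partition function without defect is
\begin{equation}
\ZZ(u;q_1,q_2|\Lambda)=\sum_Y\Lambda^{|Y|}\,\ee\bigl(M^*V_Y+\tM V_Y^*-T_Y^*\bigr).
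\end{equation}

A defect is specified by an integer $L\geq1$ and two colorings $c,\tilde c\colon\{1,\dots,N\}\to\{1,\dots,L\}$. Put
\[
W_\ell=\sum_{c(\alpha)=\ell}u_\alpha,\qquad M_\ell=\sum_{c(\alpha)=\ell}m_\alpha,\qquad \tM_\ell=\sum_{\tilde c(\alpha)=\ell}\widetilde m_\alpha,\qquad N_\ell=|W_\ell|,\qquad \tN_\ell=|\tM_\ell|.
\]
The sequence $(N_1,\dots,N_L)$ is the parabolic type. The \emph{full defect} is the case $L=N$, $c=\tilde c={\rm id}$.

Let $\lambda$ be an $N$-tuple of Young diagrams. For a box $(i,j)\in\lambda^\alpha$, write $c(\alpha)+j=\ell+Lr$ with $1\leq\ell\leq L$. We say that the box has color $\ell$ and weight $u_\alpha q_1^iq_2^r$. Let $V_\ell$ be the sum of the weights of the boxes of color $\ell$. With $V_{L+1}=q_2^{-1}V_1$ and $W_{L+1}=q_2^{-1}W_1$, the tangent character of the affine Laumon space is
\begin{equation}\label{Tlambda}
T_\lambda=\sum_{\ell=1}^L\Bigl(W_\ell^*V_\ell+q_1^{-1}V_\ell^*W_{\ell+1}-(1-q_1^{-1})V_\ell^*(V_\ell-V_{\ell+1})\Bigr).
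\end{equation}
If $q_2=\kappa^L$, this is the part invariant under $\kappa\mapsto e^{2\pi i/L}\kappa$ of the ordinary tangent character with parameters $(\kappa^{c(\alpha)}u_\alpha;q_1,\kappa)$. In particular it does not contain the monomial $1$. We define
\begin{equation}\label{Psi}
\Psi(u;q_1,q_2|x)=\sum_\lambda\prod_{\ell=1}^Lx_\ell^{|V_\ell|}\cdot\ee\Bigl(\sum_\ell\bigl(M_\ell^*V_\ell+\tM_\ell V_\ell^*\bigr)-T_\lambda^*\Bigr).
\end{equation}

\begin{Remark}
In \cite{AII,AIII} the function for the full defect is written with $w^{-1/2}-w^{1/2}$ in place of $1-w$, and with a different labelling of the parameters. This replacement multiplies the coefficient of $x^k$ by a monomial that depends only on $k$.
\end{Remark}

\subsection{The blowup equations}

For $k\in\bbZ$ let
\begin{equation}
\Theta_k=\sum_{\substack{a,b\geq0\\a+b<k}}q_1^aq_2^b\quad(k\geq0),\qquad
\Theta_k=\sum_{\substack{a,b\geq1\\a+b\leq-k}}q_1^{-a}q_2^{-b}\quad(k<0).
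\end{equation}
Thus $\Theta_0=\Theta_{-1}=0$, $\Theta_1=1$ and $|\Theta_k|=k(k+1)/2$. Summing geometric series gives
\begin{equation}\label{theta}
\frac{q_1^k}{P_+}+\frac{q_2^k}{P_-}=\frac1P-\Theta_k,\qquad\qquad \Theta_k-\frac{1-q_1^k}{1-q_1}=q_2\Theta_{k-1}.
\end{equation}
For $n$ in the root lattice $\mathsf Q=\{n\in\bbZ^N\mid\sum n_\alpha=0\}$, we define
\begin{align}
V^n_\ell&=\sum_{c(\alpha)\leq\ell}u_\alpha\Theta_{n_\alpha}+q_2\sum_{c(\alpha)>\ell}u_\alpha\Theta_{n_\alpha-1},\label{Vn}\\
T^n&=\sum_{c(\alpha)\geq c(\beta)}\frac{u_\beta}{u_\alpha}\Theta_{n_\beta-n_\alpha}+q_2\sum_{c(\alpha)<c(\beta)}\frac{u_\beta}{u_\alpha}\Theta_{n_\beta-n_\alpha-1},\label{Tn}\\
C_n&=\ee\Bigl(\sum_\ell\bigl(M_\ell^*V^n_\ell+\tM_\ell(V_\ell^n)^*\bigr)-(T^n)^*\Bigr).\label{Cn}
\end{align}
The characters $V^n_\ell$ and $T^n$ have non-negative coefficients, and $T^n$ does not contain $1$. We have $|V_\ell^n|=\nn+\sum_{c(\alpha)\leq\ell}n_\alpha$. An integer $d$ is called \emph{admissible} if
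\begin{equation}\label{admissible}
\sum_{a<\ell}(\tN_a-N_a)\leq d\leq N_\ell\qquad\text{for all }1\leq\ell\leq L.
\end{equation}
When $\tilde c=c$, this means $0\leq d\leq\min_\ell N_\ell$.

\begin{Theorem}\label{main}
Let $d$ be admissible and let $\Lambda=x_1\cdots x_L$. As formal power series in $x$,
\begin{align}
\Psi(u;q_1,q_2|x_1,\dots,q_2^dx_L)=\sum_{n\in\mathsf Q}&\ \frac{C_n\prod_\ell x_\ell^{|V_\ell^n|}}{\bigl(q_1^{\nn}\prod_\alpha u_\alpha^{n_\alpha}\bigr)^{d}}\;
\Psi\bigl(uq_1^n;q_1,q_2/q_1|x_1,\dots,(q_2/q_1)^dx_L\bigr)\nonumber\\
&\times\ZZ(uq_2^n;q_1/q_2,q_2|\Lambda).\label{blowup}
\end{align}
Here $uq^n=(u_\alpha q^{n_\alpha})_\alpha$, only the last variable $x_L$ is rescaled, and the masses are the same in all three functions.
\end{Theorem}

Both sides are polynomials in $m_\alpha^{-1}$ and $\widetilde m_\alpha$ at each order in $x$. Setting some of these to zero gives the equations for fewer flavors, and in particular for the pure theory.

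\begin{Example}
Take the full defect with $N=2$, put $v=u_2/u_1$, and compare the coefficients of $x_2$. On the right only $n=(0,0)$ and $n=(-1,1)$ contribute. For the latter, $V^n_1=0$, $V_2^n=u_2$ and $T^n=q_2v+(q_1q_2v)^{-1}$. After removing the common factor $(1-u_2/m_2)(1-\widetilde m_2/u_2)$, the equation reads
\[
\frac{q_2^d}{(1-q_1)(1-q_1q_2v)}=\frac{(q_2/q_1)^d}{(1-q_1)(1-q_2v)}-\frac{(q_1v)^{-d}\,q_2v}{(1-q_2v)(1-q_1q_2v)}.
\]
It holds exactly for $d=0$ and $d=1$.
\end{Example}

\section{Blowup equation with $Q$-observables}\label{sec:Q}

\subsection{Classes on the blowup}

We describe an equivariant $K$-theory class on the blowup by the pair $\bS=(S_+,S_-)$ of its restrictions to the two fixed points. Put
\begin{gather}
V(\bS)=\frac WP-\frac{S_+}{P_+}-\frac{S_-}{P_-},\qquad
T(\bS)=\frac{W^*W}P-\frac{S_+^*S_+}{P_+}-\frac{S_-^*S_-}{P_-},\label{VT}\\
U_+(\bS)=\frac{W-S_+}{1-q_1},\qquad U_-(\bS)=\frac{W-S_-}{1-q_2}.
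\end{gather}
For all pairs that occur below, these four expressions are characters. The weight of $\bS$ and the $Q$-observables along the two coordinate axes are
\begin{equation}
\omega(\bS)=\ee\bigl(M^*V(\bS)+\tM V(\bS)^*-T(\bS)^*\bigr),\qquad Q_\pm(\zeta;\bS)=\ee\bigl(-\zeta U_\pm(\bS)\bigr),
\end{equation}
where $\zeta$ is a new variable. Two families of pairs are of particular interest.

\begin{itemize}
\item[(a)] The \emph{fixed points of $\bbC^2$} are the pairs $\bS=(S_Y,S_Y)$. By \eqref{theta} they have $V(\bS)=V_Y$ and $T(\bS)=T_Y$.
\item[(b)] The \emph{fixed points of the blowup} are labelled by $(n,Y_+,Y_-)$, where $n\in\mathsf Q$ and $Y_\pm$ are $N$-tuples of Young diagrams. Here $S_+=S_{Y_+}$ is evaluated at $(uq_1^n;q_1,q_2/q_1)$, and $S_-=S_{Y_-}$ at $(uq_2^n;q_1/q_2,q_2)$. With the same evaluations, \eqref{theta} gives
\begin{equation}\label{VTblow}
V(\bS)=V_{Y_+}+V_{Y_-}+\sum_\alpha u_\alpha\Theta_{n_\alpha},\qquad
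T(\bS)=T_{Y_+}+T_{Y_-}+\sum_{\alpha,\beta}\frac{u_\beta}{u_\alpha}\Theta_{n_\beta-n_\alpha}.
\end{equation}
\end{itemize}
Let $\mathcal F_k$ and $\widehat{\mathcal F}_k$ be the finite sets of fixed points of types (a) and (b) with $|V(\bS)|=k$. In case (b) we have $|V(\bS)|=|Y_+|+|Y_-|+\nn$.

\begin{Theorem}\label{Qthm}
Choose signs $\epsilon_1,\dots,\epsilon_N$, and put $\Omega(\bS)=\omega(\bS)\prod_{a=1}^NQ_{\epsilon_a}(\zeta_a;\bS)$. For every $k\geq0$,
\begin{equation}\label{Qeq}
\sum_{\bS\in\mathcal F_k}\Omega(\bS)=\sum_{\bS\in\widehat{\mathcal F}_k}\Omega(\bS).
\end{equation}
\end{Theorem}

We will connect the two sides by a chain of equal sums.

\subsection{Marked Young diagrams}

For an $N$-tuple $Y$, let $A=A_Y$ be the sum of the weights $u_\alpha q_1^iq_2^j$ of its addable boxes. Let $R=R_Y$ be $q_1q_2$ times the sum of the weights of its removable boxes. The monomials in $A$ and $R$ are pairwise distinct, and
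\[
S_Y=A-R,\qquad |A|=|R|+N.
\]
For $j\geq0$ and a character $X$, we define $\bS(Y,X,j)=(S_+,S_-)$ by
\begin{equation}\label{SYX}
S_+=q_1^{-j}\bigl(A-q_1^{-1}R+(q_1^{-1}-1)X\bigr),\qquad
S_-=q_2^{-j}\bigl(A-q_2^{-1}R+(q_2^{-1}-1)X\bigr).
\end{equation}

\begin{Lemma}\label{chars}
For $\bS=\bS(Y,X,j)$, we have
\begin{align}
V(\bS)&=V_Y+\Theta_{-j}A-\Theta_{-j-1}R+\theta_jX,\qquad \theta_j=\sum_{a=1}^jq_1^{-a}q_2^{a-j-1},\label{VX}\\
T(\bS)&=T_Y-(R-X)^*(A-X).\label{TX}
\end{align}
Moreover, $U_+(\bS)+q_1^{-j-1}X$ and $U_-(\bS)+q_2^{-j-1}X$ are characters independent of $X$.
\end{Lemma}

\begin{proof}
Put $\chi_k=1/P-\Theta_k$. By \eqref{theta}, a factor $q_1^k$ in $S_+$ together with the corresponding factor $q_2^k$ in $S_-$ contributes $\chi_k$ to \eqref{VT}. This gives \eqref{VX}, because $\theta_j=\Theta_{-j-1}-\Theta_{-j}$.

Next, $\chi_0=\chi_{-1}=1/P$ and $\chi_1=1/P-1$. Hence $S_+^*S_+/P_++S_-^*S_-/P_-$ equals
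\begin{align*}
&\chi_0(A^*A+R^*R)-\chi_{-1}A^*R-\chi_1R^*A+(\chi_1-\chi_0)(X^*A+R^*X)\\
&\qquad+(\chi_{-1}-\chi_0)(A^*X+X^*R)+(2\chi_0-\chi_1-\chi_{-1})X^*X\\
&=\frac{S_Y^*S_Y}{P}+R^*A-X^*A-R^*X+X^*X,
\end{align*}
which proves \eqref{TX}. The last assertion follows from \eqref{SYX}, since $S_+=W$ at $q_1=1$ and $S_-=W$ at $q_2=1$.
\end{proof}

Fix $k$, and put $k_j=k+Nj(j+1)/2$. We consider the sums
\begin{equation}
I_j=\sum_{|Y|=k_j}\ \sum_{\substack{X\subset R_Y\\|R_Y-X|=jN}}\Omega\bigl(\bS(Y,X,j)\bigr),\qquad
I'_j=\sum_{|Y|=k_j}\ \sum_{\substack{X\subset A_Y\\|A_Y-X|=(j+1)N}}\Omega\bigl(\bS(Y,X,j)\bigr).
\end{equation}
The sets $R_Y-X$ and $A_Y-X$ correspond to boxes, which we call \emph{marked}. In both sums $R-X$ and $A-X$ have no trivial ratio, either because of the formulas in the next proof or directly because $A\cap R=\varnothing$ and the terms common to $X$ cancel. So every summand is well defined.

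\subsection{Wall-crossing}

\begin{Proposition}\label{wall}
We have $I_j=I_j'=I_{j+1}$ for all $j\geq0$.
\end{Proposition}

\begin{proof}
Fix $Y$ with $|Y|=k_j$. In both $I_j$ and $I_j'$, the subset $X$ has $l=|R|-jN$ elements. If $l<0$, then $Y$ contributes to neither sum, so assume $l\geq0$. By Lemma \ref{chars},
\begin{equation}\label{OmegaX}
\Omega\bigl(\bS(Y,X,j)\bigr)=K\cdot\ee\bigl(XX^*-XA^*-RX^*\bigr)\prod_{\xi\in X}f(\xi).
\end{equation}
The factor $K$ does not depend on $X$, and
\[
f(\xi)=\ee\bigl(M^*\theta_j\xi+\tM\theta_j^*\xi^{-1}\bigr)\prod_{a=1}^N\bigl(1-\zeta_aq_{\epsilon_a}^{-j-1}\xi\bigr),\qquad q_+=q_1,\quad q_-=q_2.
\]
For $X\subset R$ or $X\subset A$, the character $XX^*-XA^*-RX^*$ does not contain $1$. The same is true of the character $RA^*-T_Y^*$, which enters $K$.

Since $\theta_j$ is a sum of $j$ monomials, $f$ is a Laurent polynomial whose exponents lie between $-jN=l-|R|$ and $(j+1)N=|A|-l$. By Lemma \ref{residue} in Appendix \ref{app:res}, the sum of \eqref{OmegaX} over $X\subset R$ equals the sum over $X\subset A$. Hence $I_j=I_j'$.

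Now take a term $(Y,X)$ of $I'_j$, and let $Y'$ be obtained by adding the marked boxes $B=A-X$ to $Y$. These boxes are removable in $Y'$, so $X'=R_{Y'}-q_1q_2B$ is a subset of $R_{Y'}$. The map $(Y,X)\mapsto(Y',X')$ is a bijection onto the terms of $I_{j+1}$, and its inverse removes the marked boxes. Using $S_{Y'}=S_Y-PB$, we find
\begin{align*}
A-q_1^{-1}R+(q_1^{-1}-1)X&=q_1^{-1}\bigl(S_Y-(1-q_1)B\bigr),\\
A_{Y'}-q_1^{-1}R_{Y'}+(q_1^{-1}-1)X'&=S_{Y'}-q_2(1-q_1)B=S_Y-(1-q_1)B.
\end{align*}
The same formulas hold with $q_1$ and $q_2$ exchanged. Therefore $\bS(Y,X,j)=\bS(Y',X',j+1)$, and $I'_j=I_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Qthm}]
In $I_0$ we must have $X=R$, and $\bS(Y,R,0)=(S_Y,S_Y)$. Thus $I_0$ is the left side of \eqref{Qeq}. By Proposition \ref{wall}, it suffices to identify $I_j$ with the right side for $j\geq2k$.

Take a term of $I_j$, and let $\delta_\alpha=j+n_\alpha$ be the number of marked boxes in $Y^\alpha$. Then $n\in\mathsf Q$. The numbers $e_\alpha=|Y^\alpha|-\delta_\alpha(\delta_\alpha+1)/2$ are non-negative by \eqref{size}, and their sum is $k-\nn$. Since $|n_\alpha|\leq\frac12\sum_\beta|n_\beta|\leq\nn\leq k$, we get $\delta_\alpha\geq k\geq e_\alpha$.

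We may therefore apply Lemma \ref{stable} in Appendix \ref{app:stable} to each $Y^\alpha$. It shows that every removable box is marked, so $X=0$. It also shows that $Y$ corresponds to a pair $(Y_+,Y_-)$ with $|Y_+|+|Y_-|=k-\nn$, and that \eqref{SYX} is the fixed point $(n,Y_+,Y_-)$. The same inequalities hold for every element of $\widehat{\mathcal F}_k$, so each element arises exactly once.
\end{proof}

\section{Mass truncation and the Matsuo basis}\label{sec:trunc}

\subsection{Separating the defect from the bulk}

We treat the two sides of \eqref{blowup} together. A \emph{term} of the left side is a tuple $\lambda$, and in this case we put $n=0$ and $p=q_2$. A \emph{term} of the right side is a triple $(n,\lambda,Y_-)$, and in this case we put $p=q_2/q_1$. In both cases $V_\ell$ and $T_\lambda$ are evaluated at $(uq_1^n;q_1,p)$. The symbol $W_\ell$ keeps its original meaning, and we write $W_\ell^n=\sum_{c(\alpha)=\ell}u_\alpha q_1^{n_\alpha}$. Put
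\[
\bigl(\widehat V_\ell,\widehat T\bigr)=(V_\ell,T_\lambda)\quad\text{on the left},\qquad
\bigl(\widehat V_\ell,\widehat T\bigr)=\bigl(V_\ell+V_{Y_-}+V^n_\ell,\ T_\lambda+T_{Y_-}+T^n\bigr)\quad\text{on the right}.
\]
Divide the length of each row as
\begin{equation}\label{division}
c(\alpha)+\lambda^\alpha_i=\ell^\alpha_i+LY^\alpha_i,\qquad 1\leq\ell_i^\alpha\leq L.
\end{equation}
Then $Y$ is a tuple of Young diagrams and $V_L=V_Y$. Let $\bS$ be the fixed point $(S_Y,S_Y)$ of $\bbC^2$ for a term on the left, and the fixed point $(n,Y,Y_-)$ of the blowup for a term on the right. In both cases
\[
U_+(\bS)=\sum_\alpha u_\alpha\frac{1-q_1^{n_\alpha}}{1-q_1}+(1-p)V_L,\qquad
\det U_+(\bS)=p^{-|V_L|}\,q_1^{\nn}\prod_\alpha u_\alpha^{n_\alpha}.
\]
Hence the contribution of a term to its side of \eqref{blowup} is
\begin{equation}\label{term}
\prod_\ell x_\ell^{|\widehat V_\ell|}\cdot\bigl(\det U_+(\bS)\bigr)^{-d}\cdot
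\ee\Bigl(\sum_\ell\bigl(M_\ell^*\widehat V_\ell+\tM_\ell\widehat V_\ell^*\bigr)-\widehat T^*\Bigr).
\end{equation}

\begin{Lemma}\label{split}
Put $S_\ell=W_\ell^n-(1-q_1)(V_\ell-V_{\ell-1})$ for $1\leq\ell\leq L$, where $V_0=pV_L$. For a term of either side,
\begin{equation}\label{spliteq}
\widehat V_\ell=V(\bS)+\sum_{b>\ell}\frac{S_b-W_b}{1-q_1},\qquad
\widehat T=T(\bS)+\sum_{a<b}\frac{S_a^*S_b-W_a^*W_b}{1-q_1}.
\end{equation}
\end{Lemma}

\begin{proof}
Consider first the left side. The formula for $\widehat V_\ell$ is a telescoping sum. For $\widehat T$, let $q_2=\kappa^L$. By the description following \eqref{Tlambda}, $T_\lambda$ is the invariant part of
\[
\sum_{a,b=1}^L\frac{\kappa^{b-a}\,(W_a^*W_b-S_a^*S_b)}{(1-q_1)(1-\kappa)}.
\]
The invariant part of $\kappa^{b-a}/(1-\kappa)$ is $1/(1-q_2)$ for $a\geq b$, and $1/(1-q_2)-1$ for $a<b$. Since $\sum_\ell S_\ell=S_Y$, this gives the claim.

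On the right side, apply what we have just proved with the parameters $(uq_1^n;q_1,p)$. This expresses $V_\ell-V_Y$ and $T_\lambda-T_Y$ as the sums in \eqref{spliteq} with $W_b^n$ in place of $W_b$. Replacing $W^n_b$ by $W_b$ adds to these sums
\[
-\sum_{c(\alpha)>\ell}u_\alpha\frac{1-q_1^{n_\alpha}}{1-q_1}\qquad\text{and}\qquad
-\sum_{c(\alpha)<c(\beta)}\frac{u_\beta}{u_\alpha}\,\frac{1-q_1^{n_\beta-n_\alpha}}{1-q_1},
\]
respectively. By the second identity in \eqref{theta}, these combine with the last sums in \eqref{VTblow} to give $V^n_\ell$ and $T^n$.
\end{proof}

Note that the correction terms in \eqref{spliteq} depend on $q_2$ only through the $S_\ell$.

\subsection{The two sides as Jackson sums}

We now tune the masses:
\begin{equation}\label{tuning}
m_\alpha=u_\alpha q_1^{\nu_\alpha},\qquad \nu_\alpha\in\bbZ_{\geq0},\qquad \nu=\nu_1+\dots+\nu_N.
\end{equation}
We call a term \emph{truncated} if, for every $\alpha$, we have $n_\alpha\leq\nu_\alpha$ and $\lambda^\alpha$ has at most $\nu_\alpha-n_\alpha$ rows. We call a fixed point $\bS$ truncated if the same holds for $Y$ (on $\bbC^2$) or for $Y_+$ (on the blowup). No condition is imposed on $Y_-$.

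Only truncated terms contribute to \eqref{blowup}. Indeed, if $n_\alpha>\nu_\alpha$, then $u_\alpha\Theta_{n_\alpha}$ contains the monomial $m_\alpha$. If $n_\alpha\leq\nu_\alpha$ and $\lambda^\alpha$ contains the box $(\nu_\alpha-n_\alpha,0)$, this box has color $c(\alpha)$ and weight $m_\alpha$. In either case $\widehat V_{c(\alpha)}$ contains $m_\alpha$, and \eqref{term} vanishes. For the same reason, $\omega(\bS)=0$ unless $\bS$ is truncated.

To a truncated fixed point we attach the monomials
\begin{equation}\label{zvars}
z^\alpha_i=u_\alpha q_1^{n_\alpha+i}p^{Y_i^\alpha},\qquad 0\leq i<\nu_\alpha-n_\alpha,
\end{equation}
with $Y=Y_+$ on the blowup. They are pairwise distinct and different from all $m_\beta$. Since $\sum n_\alpha=0$, there are exactly $\nu$ of them on both sides. We list them as $z(\bS)=(z_1,\dots,z_\nu)$. A sum over truncated fixed points is thus a Jackson sum with base $p$ in $\nu$ variables. Let
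\[
\Xi=z_1+\dots+z_\nu,\qquad \Xi^0_\ell=\sum_{c(\alpha)=\ell}\ \sum_{0\leq i<\nu_\alpha}u_\alpha q_1^i,\qquad \Xi^0=\sum_\ell\Xi_\ell^0.
\]
Then $S_+=M+(1-q_1)\Xi$ and $W_\ell=M_\ell+(1-q_1)\Xi^0_\ell$. Consequently
\begin{equation}\label{Qtrunc}
U_+(\bS)=\Xi^0-\Xi,\qquad Q_+(\zeta;\bS)=\frac{\prod_{i=1}^\nu(1-\zeta z_i)}{\ee(\zeta\Xi^0)}.
\end{equation}

For $k=(k_1,\dots,k_L)\in\bbZ_{\geq0}^L$, put $\rho_\ell=|\Xi^0_\ell|+k_{\ell-1}-k_\ell$, where $k_0=k_L$. We define
\begin{gather}
E_k(z)=\sum_{\substack{J_1\sqcup\dots\sqcup J_L=\{1,\dots,\nu\}\\|J_\ell|=\rho_\ell}}\ \prod_\ell\prod_{i\in J_\ell}f_\ell(z_i)\prod_{a<b}\ \prod_{i\in J_a,\,j\in J_b}\frac{z_j-q_1z_i}{z_j-z_i},\label{Ek}\\
f_\ell(z)=\prod_{c(\alpha)>\ell}\Bigl(1-\frac{q_1z}{m_\alpha}\Bigr)\prod_{c(\alpha)<\ell}\Bigl(-\frac z{m_\alpha}\Bigr)\prod_{\tilde c(\alpha)<\ell}\Bigl(1-\frac{\widetilde m_\alpha}z\Bigr).\label{fl}
\end{gather}
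If some $\rho_\ell$ is negative, then $E_k=0$. For the full defect with $N=2$, the $E_k$ are, up to normalization, the elements of the Matsuo basis in the factorized form used in \cite{AII}.

\begin{Lemma}\label{degree}
If $d$ is admissible, then $(z_1\cdots z_\nu)^dE_k(z)$ is a symmetric polynomial of degree at most $N$ in each variable.
\end{Lemma}

\begin{proof}
The function $E_k$ is symmetric and has at most simple poles along $z_i=z_j$. By symmetry these poles cancel, so $E_k$ is a Laurent polynomial. The last product in \eqref{Ek} stays bounded when one variable tends to $0$ or $\infty$. The exponents of $f_\ell$ lie between $\sum_{a<\ell}(N_a-\tN_a)$ and $N-N_\ell$. The claim now follows from \eqref{admissible}.
\end{proof}

\begin{Proposition}\label{jackson}
Assume \eqref{tuning}. There is a non-zero constant $\gamma$ such that, for every $k$, the coefficients of $x^k$ on the left and right sides of \eqref{blowup} are
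\[
\frac1\gamma\sum_{\bS\in\mathcal F_{k_L}}\omega(\bS)\,(z_1\cdots z_\nu)^dE_k(z)\qquad\text{and}\qquad
\frac1\gamma\sum_{\bS\in\widehat{\mathcal F}_{k_L}}\omega(\bS)\,(z_1\cdots z_\nu)^dE_k(z),
\]
respectively. Both sums run over truncated fixed points, and $z=z(\bS)$.
\end{Proposition}

\begin{proof}
By \eqref{division}, a truncated term consists of a truncated fixed point $\bS$ and a coloring $z_i^\alpha\mapsto\ell_i^\alpha$ of the monomials \eqref{zvars}. Let $\Xi_\ell$ be the sum of the monomials of color $\ell$. The row $i$ of $\lambda^\alpha$ contributes
\[
\delta_{\ell,c(\alpha)}\,u_\alpha q_1^{n_\alpha+i}-\delta_{\ell,\ell_i^\alpha}\,z_i^\alpha
\]
to $V_\ell-V_{\ell-1}$. Summing over $0\leq i<\nu_\alpha-n_\alpha$, we obtain $S_\ell=M_\ell+(1-q_1)\Xi_\ell$.

We substitute this into Lemma \ref{split}. First,
\[
\widehat V_\ell=V(\bS)+\sum_{b>\ell}(\Xi_b-\Xi^0_b).
\]
Hence the term contributes to $x^k$ if and only if $|V(\bS)|=k_L$ and $|\Xi_\ell|=\rho_\ell$ for all $\ell$. Next,
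\[
\frac{S_a^*S_b-M_a^*M_b}{1-q_1}=(1-q_1^{-1})\Xi_a^*\Xi_b-q_1^{-1}\Xi_a^*M_b+M_a^*\Xi_b,
\]
and the same formula holds with $(W,\Xi^0)$ in place of $(S,\Xi)$. Therefore the argument of $\ee$ in \eqref{term} equals
\[
\bigl(M^*V(\bS)+\tM V(\bS)^*-T(\bS)^*\bigr)+\mathcal D(\Xi)-\mathcal D(\Xi^0),
\]
where
\[
\mathcal D(\Xi)=\sum_{a<b}\Bigl(q_1\Xi_aM_b^*+M_a^*\Xi_b-M_a\Xi_b^*+\tM_a\Xi_b^*-(1-q_1)\Xi_a\Xi_b^*\Bigr).
\]
The negative terms $M_a\Xi_b^*$ and $\Xi_a\Xi_b^*$ do not contain $1$. Every monomial of $\mathcal D(\Xi^0)$ involves some $\widetilde m_\alpha$ or a ratio $u_\alpha/u_\beta$ with $c(\alpha)\neq c(\beta)$, so $\mathcal D(\Xi^0)$ does not contain $1$ either. We may therefore apply $\ee$ to the three parts separately.

Since $(1-z/m)/(1-m/z)=-z/m$, the factor $\ee(\mathcal D(\Xi))$ is the summand of \eqref{Ek} that corresponds to the coloring. By \eqref{Qtrunc}, we have $(\det U_+)^{-1}=z_1\cdots z_\nu/\det\Xi^0$. Thus the term equals $\gamma^{-1}\omega(\bS)(z_1\cdots z_\nu)^d$ times that summand, with
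\[
\gamma=\ee\bigl(\mathcal D(\Xi^0)\bigr)\,(\det\Xi^0)^d.
\]

It remains to show that colorings which do not come from a tuple $\lambda$ contribute zero to \eqref{Ek}. The integers $\lambda_i^\alpha$ defined by \eqref{division} can fail to form a Young diagram in two ways.
\begin{itemize}
\item They increase at some $i$. Then $Y^\alpha_i=Y^\alpha_{i+1}$ and $\ell_i^\alpha<\ell^\alpha_{i+1}$. So $z^\alpha_{i+1}=q_1z_i^\alpha$, and the last product in \eqref{Ek} vanishes.
\item The last one, with $i=\nu_\alpha-n_\alpha-1$, is negative. Then $Y^\alpha_i=0$ and $\ell_i^\alpha<c(\alpha)$. So $q_1z_i^\alpha=m_\alpha$, and $f_{\ell_i^\alpha}(z^\alpha_i)=0$.
\end{itemize}
Summing over all colorings now gives the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assume first \eqref{tuning}. Both sides of \eqref{Qeq} are polynomials in the $m_\alpha^{-1}$, so they can be specialized. Take all signs $\epsilon_a=+$, and multiply by $\prod_a\ee(\zeta_a\Xi^0)$. By \eqref{Qtrunc}, the equality
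\begin{equation}\label{insert}
\sum_{\bS\in\mathcal F_{k_L}}\omega(\bS)\,\phi\bigl(z(\bS)\bigr)=\sum_{\bS\in\widehat{\mathcal F}_{k_L}}\omega(\bS)\,\phi\bigl(z(\bS)\bigr)
\end{equation}
of sums over truncated fixed points holds for $\phi=\prod_{a=1}^N\prod_{i=1}^\nu(1-\zeta_az_i)$. Expanding in the $\zeta_a$, we see that it holds for every product of at most $N$ elementary symmetric polynomials. These products span the symmetric polynomials of degree at most $N$ in each variable. By Lemma \ref{degree} we may take $\phi=(z_1\cdots z_\nu)^dE_k$. Proposition \ref{jackson} then gives \eqref{blowup} for the tuned masses.

Now let the masses be arbitrary. Only finitely many terms contribute to a given monomial $x^k$. The characters $\widehat V_\ell$ have non-negative coefficients, so by \eqref{term} each term is a polynomial in $m_1^{-1},\dots,m_N^{-1}$ over the field $\mathbb Q(q_1,q_2,u,\widetilde m)$. The difference of the two sides vanishes at $m_\alpha=u_\alpha q_1^{\nu_\alpha}$ for all $(\nu_\alpha)\in\bbZ_{\geq0}^N$. These points form a product of infinite sets, so the difference is zero. \qed

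\begin{Remark}
For the full defect and $d=0$, the polynomial $E_k$ has degree at most $N-1$ in each variable. The proof therefore uses only $N-1$ of the observables in Theorem \ref{Qthm}. It follows that \eqref{blowup} with $d=0$ remains true if every term is multiplied by $Q_+(\zeta;\bS)$, or if every term is multiplied by $Q_-(\zeta;\bS)$. In the second case the left side describes two intersecting defects, as in \cite{JLN}. On the right side the two defects lie in different factors.
\end{Remark}

\section{Four-dimensional limit and recursion}\label{sec:4d}

Put $q_i=e^{h\varepsilon_i}$ and $u_\alpha=e^{ha_\alpha}$, and write the masses as exponentials in the same way. Every monomial then has the form $w=e^{h\,\mathrm w}$ with a linear form $\mathrm w$. Let $\Psi^{4d}$, $\ZZ^{4d}$ and $C_n^{4d}$ be obtained from $\Psi$, $\ZZ$ and $C_n$ by replacing each factor $1-w$ with $\mathrm w$.

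\begin{Corollary}\label{4d}
Suppose that an admissible $d$ exists, as it does when $\tilde c=c$. Then
\[
\Psi^{4d}(a;\varepsilon_1,\varepsilon_2|x)=\sum_{n\in\mathsf Q}C_n^{4d}\prod_\ell x_\ell^{|V^n_\ell|}\;
\Psi^{4d}(a+\varepsilon_1n;\varepsilon_1,\varepsilon_2-\varepsilon_1|x)\,\ZZ^{4d}(a+\varepsilon_2n;\varepsilon_1-\varepsilon_2,\varepsilon_2|\Lambda).
\]
\end{Corollary}

\begin{proof}
Put $N_{L+1}=N_1$. By \eqref{Tlambda} we have $|T_\lambda|=\sum_\ell(N_\ell+N_{\ell+1})|V_\ell|$, and also $|T_{Y_-}|=2N|Y_-|$. From \eqref{Tn},
\[
|T^n|=2N\nn+\sum_{c(\alpha)<c(\beta)}(n_\alpha-n_\beta)=\sum_\ell(N_\ell+N_{\ell+1})|V_\ell^n|.
\]
Thus, for every term contributing to $x^k$, the argument of $\ee$ in \eqref{term} has the same rank $r=\sum_\ell(\tN_\ell-N_{\ell+1})k_\ell$. Divide the coefficient of $x^k$ in \eqref{blowup} by $(-h)^r$ and let $h\to0$.
\end{proof}

\begin{Remark}
The factor $C_n$ is a ratio of one-loop contributions. Indeed, the one-loop part of $\Psi$ is governed by the rational functions
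\[
\frac{W^*W}P-\sum_{a<b}\frac{W_a^*W_b}{1-q_1}\qquad\text{and}\qquad\frac WP-\sum_{b>\ell}\frac{W_b}{1-q_1},
\]
and that of $\ZZ$ by their first terms. By \eqref{theta}, subtracting the values of these functions on the two charts of the blowup from their values on $\bbC^2$ gives $T^n$ and $V_\ell^n$. When the classical and one-loop parts are absorbed into $\Psi$ and $\ZZ$, Corollary \ref{4d} takes the form $\Psi=\sum_n\Psi\,\ZZ$ proposed in \cite{Nek}. Conventions for the masses and for the ${\rm U}(1)$ factor vary in the literature; ours are fixed by \eqref{Psi}.
\end{Remark}

As in the case without defect, two values of $d$ give a recursion. Write $\Psi=\sum_{k\geq0}x_L^k\Psi^{(k)}$. The series $\Psi^{(0)}$ does not depend on $q_2$; it is the partition function of the ordinary Laumon space.

\begin{Corollary}
Suppose that $d=0$ and $d=1$ are admissible, as they are for the full defect. Then the two equations \eqref{blowup} determine $\Psi$ from $\Psi^{(0)}$ and $\ZZ$.
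\end{Corollary}

\begin{proof}
Take the coefficient of $x_L^k$ with $k>0$. Since $|V^n_L|=\nn>0$ for $n\neq0$, we obtain
\[
q_2^{dk}\,\Psi^{(k)}(u;q_1,q_2)-(q_2/q_1)^{dk}\,\Psi^{(k)}(u;q_1,q_2/q_1)=G_d,\qquad d=0,1.
\]
Here $G_d$ involves only $\ZZ$ and the $\Psi^{(k')}$ with $k'<k$. Hence
\[
\Psi^{(k)}(u;q_1,q_2)=\frac{G_1-(q_2/q_1)^kG_0}{q_2^k-(q_2/q_1)^k}.\qedhere
\]
\end{proof}

\appendix

\section{A residue identity}\label{app:res}

The following identity is the localization form of a flip between two Grassmannian bundles.

\begin{Lemma}\label{residue}
Let $R$ and $A$ be disjoint finite sets of monomials, and let $l\geq0$. Let $f(\xi)$ be a Laurent polynomial whose exponents lie between $l-|R|$ and $|A|-l$. Then
\[
\sum_{\substack{X\subset R\\|X|=l}}\ee\bigl(XX^*-XA^*-RX^*\bigr)\prod_{\xi\in X}f(\xi)
=\sum_{\substack{X\subset A\\|X|=l}}\ee\bigl(XX^*-XA^*-RX^*\bigr)\prod_{\xi\in X}f(\xi).
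\]
\end{Lemma}

\begin{proof}
Consider the one-form
\[
\eta=\frac{1}{\prod_{r\in R}(1-r/\xi)\prod_{a\in A}(1-\xi/a)}\,\frac{d\xi}\xi.
\]
If $-|R|<s<|A|$, then $\xi^s\eta$ is regular at $0$ and $\infty$. For such $s$ the residue theorem gives
\begin{equation}\label{onevar}
\sum_{r\in R}\frac{r^s}{\prod_{r'\neq r}(1-r'/r)\prod_{a}(1-r/a)}
=\sum_{a\in A}\frac{a^s}{\prod_{r}(1-r/a)\prod_{a'\neq a}(1-a/a')}.
\end{equation}
In each of the variables $\xi_1,\dots,\xi_l$, the Laurent polynomial
\[
\prod_{i=1}^lf(\xi_i)\prod_{i\neq j}(1-\xi_i/\xi_j)
\]
has exponents strictly between $-|R|$ and $|A|$. We may therefore apply \eqref{onevar} to every variable. This equates a sum over $R^l$ with a sum over $A^l$. Tuples with a repeated entry contribute zero. For the other tuples, the product over $i\neq j$ cancels the denominators that involve two elements of $X=\{\xi_1,\dots,\xi_l\}$. The two sums are thus $l!$ times the two sides of the claim.
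\end{proof}

\section{Young diagrams with many removable boxes}\label{app:stable}

Here we consider a single Young diagram $Y$, with $u=1$. Let its removable boxes be $(a_s,b_s)$, $1\leq s\leq\delta$, where $a_1<\dots<a_\delta$ and $b_1>\dots>b_\delta$. Put $a_0=b_{\delta+1}=-1$. The positive integers $h_s=a_s-a_{s-1}$ and $v_s=b_s-b_{s+1}$ can be chosen freely, and they determine $Y$. We have
\begin{equation}\label{AR}
A=\sum_{s=0}^\delta q_1^{a_s+1}q_2^{b_{s+1}+1},\qquad R=\sum_{s=1}^\delta q_1^{a_s+1}q_2^{b_s+1},
\end{equation}
and $|Y|=\sum_{s\leq t}h_sv_t$. The latter can be written as
\begin{equation}\label{size}
|Y|=\frac{\delta(\delta+1)}2+\sum_s(h_s-1)(\delta+1-s)+\sum_t(v_t-1)t+\sum_{s\leq t}(h_s-1)(v_t-1).
\end{equation}

\begin{Lemma}\label{stable}
Let $\delta\geq e\geq0$. A Young diagram of size $\delta(\delta+1)/2+e$ with at least $\delta$ removable boxes has exactly $\delta$ of them. Such diagrams are in bijection with the pairs $(Y_+,Y_-)$ of Young diagrams with $|Y_+|+|Y_-|=e$, in such a way that
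\begin{align}
A-q_1^{-1}R&=q_1^\delta\Bigl(1-P_+\sum_{(i,j)\in Y_+}q_1^i(q_2/q_1)^j\Bigr),\label{north}\\
A-q_2^{-1}R&=q_2^\delta\Bigl(1-P_-\sum_{(i,j)\in Y_-}(q_1/q_2)^iq_2^j\Bigr).\label{south}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{size}, a diagram with more than $\delta$ removable boxes has size at least $\delta(\delta+1)/2+\delta+1$. This proves the first claim.

Let $Y_+$ have $h_s-1$ rows of length $\delta+1-s$ for each $s$. Let $Y_-$ have $v_t-1$ columns of length $t$ for each $t$. If $h_s>1$ and $v_t>1$ for some $s\leq t$, then $|Y_+|+|Y_-|\geq\delta+1$. This cannot happen if $|Y|-\delta(\delta+1)/2\leq\delta$, by \eqref{size}, nor if $|Y_+|+|Y_-|\leq\delta$. In both cases the last sum in \eqref{size} vanishes, and we obtain the bijection.

Put $g_s=a_s+1-s=\sum_{s'\leq s}(h_{s'}-1)$. By \eqref{AR},
\[
A-q_1^{-1}R=q_1^{\delta+g_\delta}+\sum_{s=1}^\delta q_1^{s-1}q_2^{b_s+1}\bigl(q_1^{g_{s-1}}-q_1^{g_s}\bigr).
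\]
The term with index $s$ vanishes unless $h_s>1$. In that case $v_t=1$ for all $t\geq s$, so that $b_s+1=\delta+1-s$. The rows of $Y_+$ of length $\delta+1-s$ are those with $g_{s-1}\leq i<g_s$. With $p=q_2/q_1$, we therefore get
\[
A-q_1^{-1}R=q_1^\delta\Bigl(q_1^{g_\delta}+\sum_sp^{\delta+1-s}\bigl(q_1^{g_{s-1}}-q_1^{g_s}\bigr)\Bigr)
=q_1^\delta(1-q_1)\sum_{i\geq0}q_1^ip^{(Y_+)_i}.
\]
This is \eqref{north}. Transposing $Y$ and exchanging $q_1$ with $q_2$ gives \eqref{south}.
\end{proof}

\end{document}
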